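\documentclass[aps,pra,reprint,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\ha}{\hat a}
\newcommand{\hb}{\hat b}
\newcommand{\he}{\hat e}
\newcommand{\hA}{\hat A}
\newcommand{\hB}{\hat B}
\newcommand{\hZ}{\hat Z}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kb}{\bar\kappa}
\newcommand{\nt}{\tilde\nu}

\begin{document}
\title{Optimal squeezing from travelling wave parametric amplifiers with asymmetric loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much squeezing of symmetric collective quadratures can be obtained from a travelling wave parametric amplifier with interaction strength $\nu$ and unequal signal and idler loss rates $\kappa_S>\kappa_I$. For a single vacuum-fed line we find the optimum over all pump, phase and added-loss profiles and over all local corrections of the output, Gaussian or not. At weak loss it is set by the larger rate. We then show that a passive modification surpasses this limit. Coupling the signal to an unpumped, lossless line lowers the noise to $\sqrt{\kappa_S\kappa_I}/(\sqrt{\kappa_S\kappa_I}+2\nu)$ of the vacuum level, so that at fixed average loss asymmetry improves the squeezing. We prove that no protocol using local Gaussian operations and classical communication does better, either in squeezing or in two-mode logarithmic negativity.
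\end{abstract}
\maketitle

\section{Introduction}

Travelling wave parametric amplifiers (TWPAs) are a standard tool for reading out superconducting qubits \cite{Macklin}. They are also broadband sources of two-mode squeezing \cite{Grimsmo,Esposito,Qiu}. Several uses of this squeezing, such as enhanced dispersive readout \cite{Didier} and unity-gain teleportation \cite{BK}, need low noise in two commuting collective quadratures that weight signal and idler equally.

Internal loss limits that noise. If both modes decay at rate $\kb$ and interact with strength $\nu$, a long line reaches $\kb/(\kb+2\nu)$ of the vacuum level \cite{Caves,Houde}. Houde, Govia and Clerk \cite{Houde} showed that unequal rates $\kappa_S>\kappa_I$ are much more harmful, because amplified noise then leaks into the symmetric quadratures. They estimated the best device length at small asymmetry, and proposed attenuating the idler output to cancel the leak. Their small-asymmetry theory is still the working description of experiments. Howe \emph{et al.}\ \cite{Howe} recently used it to estimate a critical gain, and attribute the breakdown of squeezing in kinetic inductance TWPAs partly to this mechanism.

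Related optimization problems have been solved in other settings. Fiur\'a\v sek \cite{Fiurasek} and Mari and Vitali \cite{Mari} found the best local \emph{Gaussian} channel for improving a given two-mode Gaussian state as a teleportation resource. Kraus \emph{et al.}\ \cite{Kraus} optimized the local control of lossless bilinear interactions. Schuch, Wolf and Cirac \cite{Schuch} optimized noisy Gaussian operations when all modes may be passively mixed, which here would require frequency conversion. Refs.~\cite{Kafri,Li,Miki} give noise thresholds beyond which a bilinear coupling creates no entanglement. To our knowledge, the best squeezing allowed by given $\nu$, $\kappa_S$ and $\kappa_I$ under local control has not been determined.

Here we answer this question at two levels. First, we optimize a single line over its length, its pump, phase and added-loss profiles, and every deterministic local correction of its output. The correction may be non-Gaussian and may act on many copies. The optimum has a closed form, and tends to $\kappa_S/2\nu$ at weak loss. Second, we show that moving the correction \emph{inside} the amplifier does better. A linear coupling of the signal to an auxiliary line gives the noise floor
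\begin{equation}\label{eq:main}
 \frac{\kappa_g}{\kappa_g+2\nu},\qquad \kappa_g=\sqrt{\kappa_S\kappa_I}.
\end{equation}
At weak loss this improves on the correction of Ref.~\cite{Houde}, and on every other local correction of a single line, by the factor $\sqrt{\kappa_S/\kappa_I}$. We prove that Eq.~\eqref{eq:main} is optimal, for all parameter values, among protocols assisted by Gaussian local operations and classical communication (LOCC).

Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:cert} introduces the inequalities behind all of our bounds. We treat lumped element loss in Sec.~\ref{sec:LE} and distributed loss in Sec.~\ref{sec:dist}, and conclude in Sec.~\ref{sec:conc}. The longer derivations are in the appendices.

\section{Model of a lossy TWPA}
\label{sec:model}

We use the linearized distributed loss model of Refs.~\cite{Caves,Houde}, but let all parameters depend on position. Let $\ha(x)$ and $\hb(x)$ be the canonical signal and idler modes of one frequency pair. With the group velocity set to one, and a prime denoting $d/dx$,
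\begin{subequations}\label{eq:eom}
\begin{align}
 \ha'&=-(\gamma_S/2+i\phi_S)\ha+g\hb^\dagger+\sqrt{\gamma_S}\,\hat\xi_S,\\
 \hb'&=-(\gamma_I/2+i\phi_I)\hb+g\ha^\dagger+\sqrt{\gamma_I}\,\hat\xi_I,
\end{align}
\end{subequations}
for $0\le x\le L$. The baths are independent, thermal and inaccessible, with $\av{\hat\xi_j^\dagger(x)\hat\xi_j(y)}=N_j(x)\delta(x-y)$.

We call a line \emph{admissible} if its coefficients are piecewise continuous and
\begin{equation}\label{eq:adm}
 |g(x)|\le\nu,\quad \gamma_S(x)\ge\kappa_S,\quad \gamma_I(x)\ge\kappa_I .
\end{equation}
The length, the phase of $g$, the real detunings $\phi_j$ and the occupations $N_j\ge0$ are arbitrary. This allows for pump attenuation, tapering, phase mismatch and deliberately added loss. Lumped attenuators and phase shifters are limiting cases. The \emph{bare line} has $g=\nu$, $\gamma_j=\kappa_j$ and $\phi_j=N_j=0$. We take $\kappa_S>\kappa_I>0$ and write
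\begin{equation}
 \kappa_{S/I}=\kb\pm\epsilon,\qquad \nt=\sqrt{\nu^2+\epsilon^2/4}.
\end{equation}

The symmetric collective quadratures are $\hat X_-=(\hat X_S-\hat X_I)/\sqrt2$ and $\hat P_+=(\hat P_S+\hat P_I)/\sqrt2$, so that $\ha-\hb^\dagger=\hat X_-+i\hat P_+$. Our figure of merit is the sum of their variances,
\begin{equation}
 \Delta=S_{\hat X_-}+S_{\hat P_+},
\end{equation}
which equals one in vacuum. In every scheme that we construct, the two variances are equal.

We consider two kinds of processing. A \emph{local correction} takes any finite number of identical copies of the output. It applies an arbitrary quantum channel to the signal modes and another to the idler modes, possibly using shared randomness, and returns one mode on each side. \emph{Gaussian LOCC} consists of local ancillas, local Gaussian unitaries, discarding of modes, and homodyne measurements whose results are fed forward linearly to either side. All states are taken to have finite mean photon number.

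\section{Bounding the squeezing of the output state}
\label{sec:cert}

\subsection{Certificates}

Let $\hA$ act on the signal side and $\hB$ on the idler side. For $p,q\in[0,1]$ define
\begin{align}\label{eq:F}
 F_{p,q}(\hA,\hB)={}&(1-p)\av{\hA^\dagger\hA}+p\av{\hA\hA^\dagger}\nonumber\\
 &+(1-q)\av{\hB^\dagger\hB}+q\av{\hB\hB^\dagger}\nonumber\\
 &-2\,\mathrm{Re}\av{\hA\hB}.
\end{align}
In terms of $\hZ=\hA-\hB^\dagger$, this is
\begin{align}\label{eq:F2}
 F_{p,q}={}&\tfrac12\av{\{\hZ,\hZ^\dagger\}}-(\tfrac12-p)\av{[\hA,\hA^\dagger]}\nonumber\\
 &-(\tfrac12-q)\av{[\hB,\hB^\dagger]}.
\end{align}
We call $(p,q)$ a \emph{certificate} for a state if $F_{p,q}\ge0$ for all $\hA,\hB$ that are linear in the ladder operators, constants included. Taking $\hA=\ha-\av{\ha}$ and $\hB=\hb-\av{\hb}$ shows that a certificate implies
\begin{equation}\label{eq:cert}
 \Delta\ge d\equiv1-p-q .
\end{equation}

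Two kinds of certificate come for free. If $p+q=1$, then $F_{p,q}=p\av{\hZ\hZ^\dagger}+q\av{\hZ^\dagger\hZ}\ge0$ in every state. In a product state $F_{p,q}\ge|\av{\hA}-\av{\hB}^*|^2$, so every pair in $[0,1]^2$ is a certificate for every separable state. The family thus interpolates between the uncertainty relation and the separability criteria of Refs.~\cite{Duan,Simon}, which correspond to $p=q=0$.

\subsection{Gaussian processing}
\label{sec:GLOCC}

Gaussian LOCC preserves certificates, as can be checked step by step. Local Gaussian unitaries only relabel the linear operators on each side, and discarding modes only restricts them. Mean values contribute $|\av{\hZ}|^2$ to $F_{p,q}$, and the remainder is additive over independent systems. A certificate shared by independent systems therefore holds for their product, which covers ancillas.

Finally, a measured quadrature commutes with all remaining operators. It enters Eq.~\eqref{eq:F2} only through $\hZ$, so $F_{p,q}$ does not change if it is counted on the side where it was measured. This covers feed-forward.

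For Gaussian states, conditioning on a homodyne result leaves the same covariance matrix as optimal linear feed-forward \cite{Giedke,Eisert}. Since $F_{p,q}$ is linear in the state, adaptive and postselected protocols built from Gaussian states and operations preserve certificates as well.

\subsection{Thermal two-mode squeezed states}
\label{sec:th}

With vacuum or thermal inputs, an admissible line emits a thermal two-mode squeezed state (th-TMSS) \cite{Houde}. This is a zero-mean Gaussian state whose only nonzero normally ordered second moments are
\begin{equation}
 n_S=\av{\ha^\dagger\ha},\quad n_I=\av{\hb^\dagger\hb},\quad c=\av{\ha\hb},
\end{equation}
and $c^*$. For these states certificates also survive non-Gaussian processing.

\emph{Suppose that $p,q\ge0$, $p+q\le1$ and}
\begin{equation}\label{eq:hyp}
 |c|^2\le(n_S+p)(n_I+q).
\end{equation}
\emph{Then $(p,q)$ is a certificate for the th-TMSS and for the result of every local correction applied to it.}

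The proof is in Appendix~\ref{app:NG}. Its strategy comes from work on quantum maximal correlation. Beigi \cite{Beigi} obtained monotonicity of that quantity under local channels, and Beigi and Rahimi-Keshari \cite{BRK} reduced it to linear operators for Gaussian states. Maximal correlation uses an operator ordering with $p+q=1$. A bound on squeezing needs the mixed orderings with $p+q<1$.

\section{Lumped element loss}
\label{sec:LE}

\subsection{Optimal correction of a th-TMSS}

Choose phases so that $c\ge0$, and suppose $n_S\le n_I$. Attenuating the idler amplitude by $t$ gives $\Delta=1+n_S+t^2n_I-2tc$. The minimum of $\Delta$ over all local corrections is
\begin{equation}\label{eq:loc}
 \Delta_{\rm loc}=\begin{cases}
 1, & c\le\sqrt{n_Sn_I},\\
 1+n_S-c^2/n_I, & \sqrt{n_Sn_I}<c\le n_I,\\
 1+n_S+n_I-2c, & c>n_I .
 \end{cases}
\end{equation}
These values are reached, respectively, by replacing both modes with vacuum, by taking $t=c/n_I$, and by doing nothing. They cannot be lowered, because the respective pairs
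\begin{equation}
 (0,0),\quad (c^2/n_I-n_S,\,0),\quad (c-n_S,\,c-n_I)
\end{equation}
satisfy Eq.~\eqref{eq:hyp} and have $1-p-q=\Delta_{\rm loc}\ge0$.

Optimality of attenuation among single-copy Gaussian channels is known \cite{Fiurasek,Mari}. The new content of Eq.~\eqref{eq:loc} is that nonlinear elements and joint processing of identical copies add nothing.

\subsection{Correcting for asymmetric loss}

In the lumped element model an ideal TWPA with squeezing parameter $r$ is followed by beamsplitters with transmissions $\eta_S<\eta_I$. Then $n_j=\eta_j\sinh^2r$ and $c=\sqrt{\eta_S\eta_I}\sinh r\cosh r$. Equation~\eqref{eq:loc} gives
\begin{equation}
 \Delta_{\rm loc}\ge1-\eta_S,
\end{equation}
with equality once $\tanh^2r\ge\eta_S/\eta_I$. The optimal extra transmission is $t^2=\eta_S/(\eta_I\tanh^2r)$. The choice $t^2=\eta_S/\eta_I$ of Ref.~\cite{Houde} gives $1-\eta_S+\eta_Se^{-2r}$, and so becomes optimal at infinite gain. In this model the lossier mode sets the floor for every local correction.

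\section{Distributed loss}
\label{sec:dist}

\subsection{Evolution along the line}

To follow $F_{p,q}$ along a line, we let the coefficients of $\hA$ and $\hB$ vary so that $\hZ$ changes only through the bath noise. Write
\begin{subequations}\label{eq:AB}
\begin{align}
 \hA&=\alpha_1\ha+\alpha_2^*\ha^\dagger+\hA_0,\\
 \hB^\dagger&=\beta_1\hb^\dagger+\beta_2^*\hb+\hB_0^\dagger,
\end{align}
\end{subequations}
where $\hA_0$ and $\hB_0$ contain constants and any lossless auxiliary modes. The coefficients can be prescribed freely at $x=L$. With $J_k=2\,\mathrm{Re}(g\alpha_k\beta_k^*)$, Appendix~\ref{app:flow} gives the exact identity
\begin{align}\label{eq:flow}
 F_{p,q}'={}&\gamma_S(N_S+p)|\alpha_1|^2+\gamma_I(N_I+q)|\beta_1|^2-dJ_1\nonumber\\
 &+\gamma_S(N_S+1-p)|\alpha_2|^2\nonumber\\
 &+\gamma_I(N_I+1-q)|\beta_2|^2+dJ_2\nonumber\\
 &+p'[\hA,\hA^\dagger]+q'[\hB,\hB^\dagger].
\end{align}
It remains valid when arbitrary local quadratic Hamiltonians act on each side during propagation.

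\subsection{Optimal squeezing of a single line}
\label{sec:single}

Our first main result is the following.

\emph{For every admissible line with vacuum or thermal inputs, followed by any local correction, $\Delta\ge\Delta_*$, where}
\begin{align}
 \Delta_*&=\frac{(2\nu-\kb)\kappa_S\kappa_I+2\nu\epsilon\kappa_S\,e^{-\kb L_*}}
 {\kb\,(4\nu^2-\kappa_S\kappa_I)},\label{eq:Dstar}\\
 L_*&=\frac1{\nt}\,\mathrm{arsinh}\frac{\nt}{\sqrt{\nu\epsilon}} .\label{eq:Lstar}
\end{align}
\emph{The same bound holds after Gaussian LOCC on the outputs of any number of such lines, identical or not. It is attained by the vacuum-fed bare line of length $L_*$ with no correction.}

At $\kappa_S\kappa_I=4\nu^2$, Eq.~\eqref{eq:Dstar} is to be read as a limit. The proof, in Appendix~\ref{app:single}, uses the bare line to construct position-dependent weights $(p,q)$ that work for every admissible line.

At small asymmetry $L_*\simeq(2\nu)^{-1}\ln[8\nu/(\kappa_S-\kappa_I)]$. This agrees with the estimate of Ref.~\cite{Houde} to leading logarithmic order, and supplies the factor of 8 in the logarithm.

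The correction of Ref.~\cite{Houde} attenuates the idler amplitude by $t=\nu/(\nt+\epsilon/2)$. For a long line it gives exactly $\kappa_S/(\kb+2\nt)$. Appendix~\ref{app:single} derives this value and the inequalities
\begin{equation}\label{eq:chain}
 \frac{\kb}{\kb+2\nu}<\Delta_*<\frac{\kappa_S}{\kappa_S+2\nu}<\frac{\kappa_S}{\kb+2\nt}.
\end{equation}
Cutting the line at $L_*$ is therefore better than correcting a very long one, but it never recovers the symmetric-loss floor. For weak loss at fixed $\kappa_I/\kappa_S$ we have $\kb L_*\to0$, and Eq.~\eqref{eq:Dstar} becomes
\begin{equation}\label{eq:weak}
 \Delta_*\simeq\kappa_S/2\nu .
\end{equation}
To leading order, a single line gains nothing from its lower idler loss.

\subsection{Correcting for asymmetric distributed loss}
\label{sec:coupled}

To get past Eq.~\eqref{eq:weak}, we balance the losses by diluting the larger one. Suppose that only a fraction $\cos\theta$ of the signal amplitude travels in the nonlinear line. Its loss rate is then multiplied by $\cos^2\theta$, but its parametric coupling only by $\cos\theta$.

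A uniform device implements this idea exactly. Couple the signal of the bare line, with constant strength $\chi$, to a phase-matched mode $\he$ of an unpumped linear line with loss rate $\kappa_E<\kappa_I$. The idler is left uncoupled. Omitting the noise terms,
\begin{subequations}\label{eq:three}
\begin{align}
 \ha'&=-\tfrac12\kappa_S\ha+\nu\hb^\dagger+\chi\he,\\
 \he'&=-\tfrac12\kappa_E\he-\chi\ha,\\
 (\hb^\dagger)'&=-\tfrac12\kappa_I\hb^\dagger+\nu\ha .
\end{align}
\end{subequations}
All three inputs are in vacuum. At the output a beamsplitter forms the signal mode $\ha_{\rm out}=\ha\cos\theta-\he\sin\theta$. We choose $\theta\in(0,\pi/2)$ and $\chi$ according to
\begin{equation}\label{eq:design}
 \cos^2\theta=\frac{\kappa_I-\kappa_E}{\kappa_S-\kappa_E},\quad
 \chi=\Big(\nu+\frac{\kappa_I-\kappa_E}{2\cos\theta}\Big)\sin\theta .
\end{equation}
The first condition says that $\kappa_S\cos^2\theta+\kappa_E\sin^2\theta=\kappa_I$.

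Let $\hZ=\ha\cos\theta-\he\sin\theta-\hb^\dagger$ and $\lambda=\nu\cos\theta+\kappa_I/2$. By Eqs.~\eqref{eq:three} and \eqref{eq:design}, the coefficients of $\hb^\dagger$, $\he$ and $\ha$ in $\hZ'$ are
\begin{subequations}
\begin{align}
 \nu\cos\theta+\tfrac12\kappa_I&=\lambda,\\
 \chi\cos\theta+\tfrac12\kappa_E\sin\theta&=\lambda\sin\theta,\\
 \chi\sin\theta-\tfrac12\kappa_S\cos\theta-\nu&=-\lambda\cos\theta .
\end{align}
\end{subequations}
Restoring the noise, we obtain a closed equation,
\begin{align}
 \hZ'={}&-\lambda\hZ+\sqrt{\kappa_S}\cos\theta\,\hat\xi_S\nonumber\\
 &-\sqrt{\kappa_E}\sin\theta\,\hat\xi_E-\sqrt{\kappa_I}\,\hat\xi_I^\dagger .
\end{align}
No amplified quadrature appears in it. At the output $\hZ=\hat X_-+i\hat P_+$. If all baths have occupation $N$, it follows that $\Delta'=-2\lambda\Delta+(2N+1)\kappa_I$ with $\Delta(0)=1$. Hence
\begin{subequations}\label{eq:coupled}
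\begin{align}
 \Delta(L)&=\Delta_\infty+(1-\Delta_\infty)e^{-2\lambda L},\\
 \Delta_\infty&=\frac{(2N+1)\kappa_I}{\kappa_I+2\nu\cos\theta}.
\end{align}
\end{subequations}
Whenever $\Delta_\infty<1$, the squeezing improves monotonically with length.

For a lossless auxiliary line, $\cos\theta=\sqrt{\kappa_I/\kappa_S}$ and
\begin{equation}\label{eq:DG}
 \Delta_\infty=\Delta_G\equiv\frac{(2N+1)\kappa_g}{\kappa_g+2\nu}.
\end{equation}
The squeezing is then exactly that of a \emph{symmetric} TWPA with interaction strength $\nu$, loss rate $\kappa_g$ and length $L\cos\theta$. Because $\kappa_g<\kb$, at $N=0$ this floor lies strictly below every entry of Eq.~\eqref{eq:chain}. At fixed average loss it decreases as the asymmetry grows, and it vanishes as $\kappa_I\to0$.

The auxiliary line need not be perfect. Comparing Eqs.~\eqref{eq:weak} and \eqref{eq:coupled} at weak loss and $N=0$, the coupled line beats $\Delta_*$ when $\cos\theta>\kappa_I/\kappa_S$, that is, when
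\begin{equation}
 \kappa_E<\frac{\kappa_S\kappa_I}{\kappa_S+\kappa_I}.
\end{equation}
Table~\ref{tab} evaluates our formulas for the parameters used in Ref.~\cite{Houde}.

\begin{table}[t]
\caption{Closed-form noise floors at $\kappa_S=0.3\nu$, $\kappa_I=0.1\nu$ and $N=0$. All entries except $\Delta_*$ are long-line limits.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
Scheme & $\Delta$ & Squeezing\\ \hline
Output attenuator \cite{Houde} & 0.136 & 8.7 dB\\
Best single line, $\Delta_*$ & 0.120 & 9.2 dB\\
Symmetric loss, same $\kb$ & 0.091 & 10.4 dB\\
Coupled line, $\kappa_E=0.01\nu$ & 0.082 & 10.8 dB\\
Coupled line, $\kappa_E=0$ & 0.080 & 11.0 dB\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Optimality of the coupled line}
\label{sec:opt}

One could try to go further with more auxiliary lines, squeezed inputs, local squeezers, repeated passes or feedback. Our second main result is that none of these helps.

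\emph{Consider any protocol that starts from a separable state and uses any number of admissible lines with $N_S,N_I\ge N$. Allow lossless local memories, local quadratic Hamiltonians, and Gaussian LOCC before, between and after the lines. Then}
\begin{equation}\label{eq:opt}
 \Delta\ge\min\{1,\Delta_G\}.
\end{equation}
\emph{By Eq.~\eqref{eq:DG}, this is the exact infimum over all such protocols.}

To prove it, set $d=\min\{1,\Delta_G\}$ and take the constant weights $p=q=(1-d)/2$. The inequality $d\le\Delta_G$ is equivalent to
\begin{equation}\label{eq:key}
 \kappa_g(N+p)\ge\nu d .
\end{equation}
We have $|J_k|\le2\nu|\alpha_k\beta_k|$ and $\kappa_S|\alpha_k|^2+\kappa_I|\beta_k|^2\ge2\kappa_g|\alpha_k\beta_k|$. Using also $1-p\ge p$, Eq.~\eqref{eq:flow} gives
\begin{equation}
 F_{p,p}'\ge2\,[\kappa_g(N+p)-\nu d]\sum_{k=1,2}|\alpha_k\beta_k|\ge0 .
\end{equation}
The operators at the end of a line are arbitrary, so $(p,p)$ is a certificate there if it is one at the start. Lines operated in parallel can be treated one at a time, with the other modes held in memory. The initial state is separable, and Gaussian LOCC preserves certificates. Thus $(p,p)$ is a certificate for the final state, and Eq.~\eqref{eq:cert} yields Eq.~\eqref{eq:opt}.

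Squeezing below vacuum is therefore possible exactly when $\nu>N\kappa_g$. This is a threshold of the kind found in Refs.~\cite{Kafri,Li,Miki}, and corresponds to the case $p=q=0$ of our argument. Equation~\eqref{eq:opt} also gives the exact optimum everywhere on the entangling side of the threshold.

The same floor holds in the setting of Ref.~\cite{Schuch}, where vacuum inputs and arbitrary passive mixing of signal and idler are allowed but additional squeezers are not. The covariance matrix $\sigma$, normalized to $\openone$ in vacuum, obeys $\sigma'=K\sigma+\sigma K^T+D$, with drift $K$ and diffusion $D$ read from Eq.~\eqref{eq:eom}. Passive terms drop out of $K+K^T$. The matrix $D+d(K+K^T)$ has diagonal blocks $\gamma_j(2N_j+1-d)\openone$ and off-diagonal blocks of norm $2d|g|$, so it is positive semidefinite by Eq.~\eqref{eq:key}. Hence $\sigma\ge d\openone$ is preserved, and $\Delta\ge d$. The coupled line reaches this floor without any frequency conversion.

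\subsection{Logarithmic negativity}

For a two-mode Gaussian state the logarithmic negativity is $E_{\rm N}=\max\{0,-\ln\lambda_-\}$, where $\lambda_-$ is the smallest symplectic eigenvalue of the partially transposed covariance matrix \cite{Vidal}. By Eq.~\eqref{eq:F2}, a pair $(p,p)$ with $d=1-2p\ge0$ is a certificate exactly when
\begin{equation}
 \sigma+id\,[\Omega\oplus(-\Omega)]\ge0,
\end{equation}
where $\Omega$ is the one-mode symplectic form. This condition is equivalent to $\lambda_-\ge d$.

The certificate of Sec.~\ref{sec:opt} therefore bounds every two-mode Gaussian output of the protocols considered there. At $N=0$,
\begin{equation}\label{eq:EN}
 E_{\rm N}\le\ln\Big(1+\frac{2\nu}{\sqrt{\kappa_S\kappa_I}}\Big).
\end{equation}
Conversely, Eq.~\eqref{eq:cert} with $d=\min\{1,\lambda_-\}$ gives $E_{\rm N}\ge-\ln\Delta$. The coupled line thus saturates Eq.~\eqref{eq:EN} as $L\to\infty$.

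A single line can fall far short of this value. Its output has a certificate $(p,q)$ with $d=\Delta_*$. Certificates form a convex set, so we may mix this one, with weight $1/(1+|p-q|)\ge1/2$, with $(0,1)$ or $(1,0)$ to make its two entries equal. This gives $E_{\rm N}\le\ln(2/\Delta_*)$, which is about $\ln(4\nu/\kappa_S)$ at weak loss. It stays finite as $\kappa_I\to0$, whereas Eq.~\eqref{eq:EN} diverges.

\section{Conclusion}
\label{sec:conc}

The cost of loss asymmetry depends on where it is corrected. For a single line corrected at its output, the best possible noise is Eq.~\eqref{eq:Dstar}, which at weak loss is set by the larger loss rate. With a passive coupler inside the amplifier, the geometric mean of the two rates sets the floor instead. That floor is optimal under Gaussian LOCC, for both squeezing and two-mode entanglement.

These results hold within the linearized model, which omits nonlinear loss, reflections and intermodulation products. Like the attenuator of Ref.~\cite{Houde}, the coupler has to be matched to the loss rates of the frequency pair in use. Our bound on non-Gaussian corrections assumes identical copies and no communication, and it does not restrict heralded non-Gaussian distillation. We have not determined the optimum when the auxiliary lines are themselves lossy; Eq.~\eqref{eq:coupled} is then an achievable value.

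\appendix

\section{Non-Gaussian corrections}
\label{app:NG}

We prove the statement of Sec.~\ref{sec:th}. The main step is to show that, on $M$ copies of the th-TMSS, $F_{p,q}(\hA,\hB)\ge0$ for all bounded $\hA$ and $\hB$.

Every pair $(\tau,1-\tau)$ with $0\le\tau\le1$ is a certificate. Testing it on multiples of $\ha$ and $\hb$ gives $|c|^2\le(n_S+\tau)(n_I+1-\tau)$. Taking $\tau=0$ and $\tau=1$, and then $\tau=1-p$ together with $p\le1-q$, we obtain
\begin{align}
 |c|^4&\le n_S(n_S+1)\,n_I(n_I+1),\label{eq:c4}\\
 |c|^2&\le(n_S+1-p)(n_I+1-q).\label{eq:c2}
\end{align}

For $u\in\mathbb C^M$, let $\hat E_S(u)$ be the displacement operator $\exp(u\cdot\ha-u^*\cdot\ha^\dagger)$ divided by its mean value, and define $\hat E_I(u)$ in the same way. In a zero-mean Gaussian state, homogeneous linear operators obey $\av{e^{\hat U}e^{\hat V}}=\av{e^{\hat U}}\av{e^{\hat V}}e^{\av{\hat U\hat V}}$. On either side, therefore,
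\begin{subequations}
\begin{align}
 \av{\hat E(u)^\dagger\hat E(v)}&=e^{n\,u^*\cdot v+(n+1)\,u\cdot v^*},\\
 \av{\hat E(v)\hat E(u)^\dagger}&=e^{(n+1)\,u^*\cdot v+n\,u\cdot v^*},
\end{align}
with $n=n_S$ or $n_I$, while
\begin{equation}
 \av{\hat E_S(u)\hat E_I(v)}=e^{c\,u\cdot v+c^*u^*\cdot v^*}.
\end{equation}
\end{subequations}

Let $\hA=\sum_lz_l\hat E_S(u_l)$ be a finite sum. For multi-indices $\bm k,\bm j$ of total degrees $k,j$, put
\begin{equation}
 A_{\bm{kj}}=\sum_l z_l\,\frac{u_l^{\bm k}(u_l^*)^{\bm j}}{\sqrt{\bm k!\,\bm j!}},
\end{equation}
and do the same for a finite sum $\hB$. Expanding the exponentials gives the absolutely convergent series
\begin{align}\label{eq:series}
 F_{p,q}=\sum_{\bm k,\bm j}\Big[&w_{kj}(n_S,p)|A_{\bm{kj}}|^2+w_{kj}(n_I,q)|B_{\bm{kj}}|^2\nonumber\\
 &-2\,\mathrm{Re}\big(c^kc^{*j}A_{\bm{kj}}B_{\bm{kj}}\big)\Big],
\end{align}
where
\begin{equation}
 w_{kj}(n,p)=(1-p)\,n^k(n+1)^j+p\,(n+1)^kn^j .
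\end{equation}
Convexity of $y\mapsto y^{|k-j|}$ on $y\ge0$ implies
\begin{equation}
 w_{kj}(n,p)\ge\begin{cases}
 [n(n+1)]^j(n+p)^{k-j}, & k\ge j,\\
 [n(n+1)]^k(n+1-p)^{j-k}, & k<j .
 \end{cases}
\end{equation}
We now use Eqs.~\eqref{eq:c4} and \eqref{eq:hyp} when $k\ge j$, and Eqs.~\eqref{eq:c4} and \eqref{eq:c2} when $k<j$. In both cases
\begin{equation}
 w_{kj}(n_S,p)\,w_{kj}(n_I,q)\ge|c|^{2(k+j)} .
\end{equation}
Every term of Eq.~\eqref{eq:series} is therefore nonnegative.

Finite sums of displacement operators form an irreducible unital $*$-algebra. By the Kaplansky density theorem \cite{Takesaki}, every bounded operator is the limit of a norm-bounded net of such sums, with the operators and their adjoints converging strongly. $F_{p,q}$ is continuous under these limits, so $F_{p,q}\ge0$ for all bounded $\hA,\hB$.

Next let $\Phi_S$ and $\Phi_I$ be the local channels in the Heisenberg picture. They are unital and completely positive, and so obey the Schwarz inequality $\Phi(\hA^\dagger\hA)\ge\Phi(\hA)^\dagger\Phi(\hA)$ \cite{Choi}. Applying it to the first four terms of Eq.~\eqref{eq:F} gives
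\begin{equation}
 F^{\rm out}_{p,q}(\hA,\hB)\ge F^{\rm in}_{p,q}\big(\Phi_S(\hA),\Phi_I(\hB)\big)\ge0
\end{equation}
for bounded $\hA,\hB$. Averaging over shared randomness preserves this inequality.

Finally, replace a linear operator $\hA$ by $\hat\Pi_m\hA\hat\Pi_m$, where $\hat\Pi_m$ projects onto at most $m$ photons, and likewise for $\hB$. In a state of finite mean photon number, each term of Eq.~\eqref{eq:F} converges as $m\to\infty$. Hence $(p,q)$ is a certificate for the output. The identity channel gives the statement for the th-TMSS itself.

\section{Distributed loss identity}
\label{app:flow}

By Eq.~\eqref{eq:eom}, the operator $\alpha\ha-\beta\hb^\dagger$ changes only through the noise if
\begin{subequations}\label{eq:adj}
\begin{align}
 \alpha'&=(\gamma_S/2+i\phi_S)\alpha+g^*\beta,\\
 \beta'&=(\gamma_I/2-i\phi_I)\beta+g\alpha .
\end{align}
\end{subequations}
Let both pairs $(\alpha_k,\beta_k)$ in Eq.~\eqref{eq:AB} solve these equations. Then $(|\alpha_k|^2)'=\gamma_S|\alpha_k|^2+J_k$ and $(|\beta_k|^2)'=\gamma_I|\beta_k|^2+J_k$, so
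\begin{subequations}\label{eq:comm}
\begin{align}
 [\hA,\hA^\dagger]'&=\gamma_S(|\alpha_1|^2-|\alpha_2|^2)+J_1-J_2,\\
 [\hB,\hB^\dagger]'&=\gamma_I(|\beta_1|^2-|\beta_2|^2)+J_1-J_2 .
\end{align}
\end{subequations}
The noise entering at each point is independent of the incoming fields, which gives
\begin{align}\label{eq:diff}
 \tfrac12\av{\{\hZ,\hZ^\dagger\}}'=\sum_{k=1,2}\big[&\gamma_S(N_S+\tfrac12)|\alpha_k|^2\nonumber\\
 &+\gamma_I(N_I+\tfrac12)|\beta_k|^2\big].
\end{align}
Differentiating Eq.~\eqref{eq:F2} and inserting Eqs.~\eqref{eq:comm} and \eqref{eq:diff} yields Eq.~\eqref{eq:flow}.

A local quadratic Hamiltonian, which may involve auxiliary modes, adds a local symplectic generator to the equations for the coefficients. Such a term conserves both commutators and adds no noise. Equations~\eqref{eq:comm} and \eqref{eq:diff} are therefore unchanged.

For the vacuum-fed bare line, take $p=q=0$, $\alpha_2=\beta_2=0$ and real $(\alpha_1,\beta_1)=(\alpha,\beta)$. Then $F_{0,0}(0)=0$ and $F_{0,0}'=-2\nu\alpha\beta$. After the idler amplitude is attenuated by $t$, the noise is $1+F_{0,0}(\ha,t\hb)$. Thus
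\begin{equation}\label{eq:int}
 \Delta=1-2\nu\int_0^L\alpha\beta\,dx,\qquad \alpha(L)=1,\ \ \beta(L)=t .
\end{equation}

\section{Optimum of a single line}
\label{app:single}

\subsection{Noise of the bare line}

For the bare line, the solution of Eq.~\eqref{eq:adj} that starts from $(\alpha,\beta)=(0,1)$ at $s=0$ is given by
\begin{align}
 \alpha(s)&=e^{\kb s/2}\,(\nu/\nt)\sinh\nt s,\label{eq:alpha}\\
 h(s)&\equiv\beta/\alpha=(\nt\coth\nt s-\epsilon/2)/\nu .
\end{align}
The ratio $h$ decreases from $+\infty$ and obeys
\begin{equation}\label{eq:ric}
 h'=\nu(1-h^2)-\epsilon h .
\end{equation}
It equals one when $\sinh^2\nt s=\nt^2/(\nu\epsilon)$, that is, at $s=L_*$. There $\alpha^2=(\nu/\epsilon)e^{\kb L_*}$.

Rescale the solution so that $\alpha(L_*)=\beta(L_*)=1$. Let $I_\alpha$, $I_\beta$ and $I$ be the integrals of $\alpha^2$, $\beta^2$ and $\alpha\beta$ over $[0,L_*]$. Integrating the derivatives of these three products gives
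\begin{subequations}\label{eq:I}
\begin{align}
 1&=\kappa_SI_\alpha+2\nu I,\label{eq:Ia}\\
 1-(\epsilon/\nu)e^{-\kb L_*}&=\kappa_II_\beta+2\nu I,\\
 1&=\kb I+\nu(I_\alpha+I_\beta).\label{eq:Ic}
\end{align}
\end{subequations}
By Eq.~\eqref{eq:int}, the noise of the bare line of length $L_*$ is $\Delta_*=1-2\nu I$. Eliminating the three integrals yields Eq.~\eqref{eq:Dstar}. The integral form shows that $\Delta_*$ is continuous at $\kappa_S\kappa_I=4\nu^2$.

Since $0<\alpha<\beta$ on $(0,L_*)$, we have $I>I_\alpha$ and $I_\alpha+I_\beta>2I$. Equation~\eqref{eq:Ia} then gives $\Delta_*=\kappa_SI_\alpha<\kappa_S/(\kappa_S+2\nu)$, and Eq.~\eqref{eq:Ic} gives $\Delta_*>\kb/(\kb+2\nu)$. The last inequality of Eq.~\eqref{eq:chain} follows from $2\nt<2\nu+\epsilon$.

For the correction of Ref.~\cite{Houde}, $\nu t=\nt-\epsilon/2$, and the relevant solution is $(\alpha,\beta)=(1,t)\,e^{-(\kb/2+\nt)(L-x)}$. As $L\to\infty$, Eq.~\eqref{eq:int} tends to $1-2\nu t/(\kb+2\nt)=\kappa_S/(\kb+2\nt)$.

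\subsection{Construction of the weights}

The moments of the vacuum-fed bare line start from zero and obey
\begin{subequations}\label{eq:mom}
\begin{align}
 n_j'&=-\kappa_jn_j+2\nu c,\\
 c'&=-\kb c+\nu(1+n_S+n_I).
\end{align}
\end{subequations}
For $0<s\le L_*$, use these moments to define
\begin{equation}
 p(s)=ch-n_S,\qquad q(s)=c/h-n_I .
\end{equation}
Near $s=0$ we have $c=\nu s+O(s^2)$, $n_j=O(s^2)$ and $h=1/(\nu s)+O(1)$. The weights thus extend smoothly to $(p,q)=(1,0)$ at $s=0$. At $s=L_*$ we have $h=1$, so $d=1+n_S+n_I-2c=\Delta_*$. Differentiating with Eqs.~\eqref{eq:ric} and \eqref{eq:mom} gives
\begin{equation}\label{eq:pq}
 p'+\kappa_Sp=\nu d\,h,\qquad q'+\kappa_Iq=\nu d/h .
\end{equation}

We must check that the weights lie in the allowed range. Let $\mu=e^{-\kb s}\alpha\beta$, with $\alpha$ and $\beta=h\alpha$ from Eq.~\eqref{eq:alpha}. It vanishes at $s=0$, is positive afterwards, and satisfies $\mu'=\nu(h+1/h)\mu$. Equation~\eqref{eq:pq} then implies
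\begin{equation}\label{eq:mu}
 (\mu d)'=\mu\,(\kappa_Sp+\kappa_Iq).
\end{equation}
The bracket tends to $\kappa_S>0$ as $s\to0$, so $d>0$ for small $s>0$. If $d>0$ on $(0,s_0)$, Eq.~\eqref{eq:pq} makes $p$ and $q$ positive there, and Eq.~\eqref{eq:mu} then gives $d(s_0)>0$. So $d$ has no first zero, and $p$, $q$ and $d$ are positive on $(0,L_*]$.

\subsection{Bound for an arbitrary line}

Take any admissible line of length $L$. For $x\ge x_0=\max\{0,L-L_*\}$, use the weights just constructed at $s=x-L+L_*$. Let $\hA=\alpha\ha$ and $\hB^\dagger=\beta\hb^\dagger$, where $(\alpha,\beta)$ now solves Eq.~\eqref{eq:adj} for this line, with arbitrary complex values at $x=L$. Equations~\eqref{eq:adm}, \eqref{eq:flow} and \eqref{eq:pq} give
\begin{align}
 F_{p,q}'&\ge(\kappa_Sp+p')|\alpha|^2+(\kappa_Iq+q')|\beta|^2-2\nu d|\alpha\beta|\nonumber\\
 &=\nu d\,\big(\sqrt h\,|\alpha|-|\beta|/\sqrt h\big)^2\ge0 .
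\end{align}
Moreover $F_{p,q}(x_0)\ge0$. If $L\ge L_*$, this is because $(p,q)=(1,0)$ at $x_0$. Otherwise it is because the input is separable.

Hence $F_{p,q}(L)\ge0$ for all $\alpha(L)$ and $\beta(L)$. This is Eq.~\eqref{eq:hyp} for the output of the given line, with weights $(p(L_*),q(L_*))$. Section~\ref{sec:th} and Eq.~\eqref{eq:cert} then give $\Delta\ge\Delta_*$ after any local correction. The weights are the same for all admissible lines, so Sec.~\ref{sec:GLOCC} gives the same bound after Gaussian LOCC on the outputs of different lines. This completes the proof of the result in Sec.~\ref{sec:single}.

\section*{Note on related three-mode schemes}

The coupling pattern of Eq.~\eqref{eq:three}, in which a parametric and a beamsplitter interaction share one mode, is not new. It appears in studies of down-conversion probed by a linear coupler \cite{Rehacek} and in optomechanical entanglement schemes \cite{Wang,Tian}. What Secs.~\ref{sec:coupled} and \ref{sec:opt} add is the matching condition of Eq.~\eqref{eq:design}, which removes the effect of loss asymmetry exactly, and the proof that the resulting floor is optimal.

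\end{document}
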